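\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\frugal}{\textsc{Frugal}}

\title{The Price of Information for Knapsack\\ and Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We wish to fill a knapsack with items whose values are independent random variables. An item must be probed, at a price, before it can be packed, and we want to maximize the expected value packed minus the prices paid. Singla (SODA 2018) introduced this \emph{price of information} model and gave a $2$-approximation. We settle the approximability of the problem: it has an efficient polynomial-time approximation scheme against the optimal adaptive strategy, and it has no fully polynomial scheme unless $P=NP$. The scheme uses no extra capacity and allows arbitrary prices.

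We also improve three of Singla's bounds for minimization. The ratio for feedback vertex set drops from $O(\log n)$ to $3$, the ratio for prize-collecting Steiner tree from $3$ to $1.946$, and the ratio for facility location from $1.861$ to $1.52$.
\end{abstract}

\section{Introduction}

Suppose a laboratory has a fixed budget and a list of candidate projects. It knows how much of the budget each project would use, but has only a forecast of its value. Every project needs a pilot study before it can start. The study reveals the value, and is paid for whether or not the project goes ahead. Which studies should the laboratory run, in what order, and when should it stop?

If the budget allows only one project, this is the Pandora's box problem, which Weitzman~\cite{Wei79} solved exactly. Singla~\cite{Sin18} extended the solution to combinatorial problems. He showed that any \frugal{} algorithm, roughly one that makes greedy and irrevocable choices, keeps its approximation ratio when we pass from known values (the \emph{Free-Info world}) to priced ones (the \emph{PoI world}). For matroids, $k$-systems and set cover, this matches what is known in the Free-Info world. For his other four applications it does not: knapsack, feedback vertex set, prize-collecting Steiner tree, and facility location. We improve all four, and for knapsack we obtain a tight answer.

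\subsection{Utility/Disutility Optimization}

Each element $i$ of a ground set $V$ has a probing price $\pi_i\ge0$ and an independent random value $X_i\ge 0$. The distributions have finite supports and are given explicitly, and all numbers are rational. A \emph{strategy} probes elements adaptively and learns their values. We write $P$ for the set it probes and $I\subseteq P$ for the set it selects. For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$.

\medskip\noindent\textbf{Knapsack}~ We are also given a capacity $B$ and sizes $s_i\in(0,B]$. The selected set must satisfy $s(I)\le B$, and the goal is to maximize the expected \emph{utility}
\[ \E\,[\,X(I)-\pi(P)\,]. \]
Let $\OPT$ be the maximum over all adaptive strategies. Our main result replaces the factor $2$ of~\cite{Sin18} by an approximation scheme.

\begin{theorem}\label{thm:knap}
For every $\eps>0$, the knapsack problem in the PoI world has a deterministic strategy with expected utility at least $(1-\eps)\OPT$. On inputs of length $N$ it runs in time $F(\eps)\cdot N^{O(1)}$, for a computable function $F$. Moreover, the running time cannot be made polynomial in $N$ and $1/\eps$, unless $P=NP$.
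\end{theorem}

Knapsack has a fully polynomial scheme in the Free-Info world~\cite{IK75}. So prices make the problem harder, but they cost no constant factor. Our function $F$ is a tower of exponentials of constant height, and we have not tried to optimize it.

\medskip\noindent\textbf{Disutility-Minimization}~ We are given a family of feasible sets and a nonnegative set function $h$. The goal is to select a feasible $I$ while minimizing the expected \emph{disutility}
\[ \E\,[\,X(I)+h(I)+\pi(P)\,]. \]
Section~\ref{sec:min} describes the following problems in this form.

\begin{theorem}\label{thm:min}
The following disutility-minimization problems have polynomial-time strategies.
\begin{itemize}
\item \emph{Feedback Vertex Set} with stochastic vertex costs: a $3$-approximation.
\item \emph{Prize-Collecting Steiner Tree} with stochastic penalties: a randomized $1.946$-approximation.
\item \emph{Metric Uncapacitated Facility Location} with stochastic opening costs: a $1.52$-approximation.
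\end{itemize}
\end{theorem}

The ratios in~\cite{Sin18} are $O(\log |V|)$, $3$ and $1.861$, respectively. For the third item, our only contribution is to observe that the algorithm of Mahdian, Ye and Zhang~\cite{MYZ06} can be run in the PoI world.

\medskip\noindent\textbf{\emph{Remark:}} We do not know whether Theorem~\ref{thm:min} is tight. Without prices one can achieve $2$ for feedback vertex set~\cite{BBF99,BG96}, less than $1.8$ for prize-collecting Steiner tree~\cite{AGH24}, and about $1.463$ for facility location~\cite{HMM26}. Matching these ratios in the PoI world remains open.

\subsection{Our Techniques}

The analysis in~\cite{Sin18} bounds $\OPT$ by the expected optimum of a Free-Info instance with \emph{surrogate} values. For knapsack this bound can exceed $\OPT$ by a factor of $13/12$ (Section~\ref{sec:example}), so it cannot certify an approximation scheme. What it ignores is the loss from probing an item, finding it very valuable, and leaving it behind.

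We keep this loss, and bound $\OPT$ by the value of a simpler adaptive game. Two kinds of outcomes can be left out of the game and collected at the end. Small values are concentrated, so they act as a deterministic function of the leftover capacity. A large value that many smaller items are likely to match acts as if it were in unlimited supply. The remaining outcomes, which we call \emph{hits}, are constant in number in expectation. This lets us round their sizes \emph{up} to constantly many values while rarely changing which sets of hits fit, which is why we need no extra capacity. We then merge the items into constantly many bundles and solve the game exactly.

For minimization we design new \frugal{} algorithms. The usual primal-dual algorithms for feedback vertex set and prize-collecting Steiner tree undo some of their choices, which is costly once a probe has been paid for. For feedback vertex set, we show that giving this up raises the ratio only to $3$. For Steiner tree, we raise offers along dual solutions of the hypergraphic relaxation and buy a tree at a random time.

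\subsection{Related Work}

The accounting in Lemma~\ref{lem:identity} is due to Kleinberg, Waggoner and Weyl~\cite{KWW16}, and was brought to combinatorial problems in~\cite{Sin18}. Later work extends the model to inspections in several stages~\cite{GJSS19,CCHS24,CCD25}, and improves the ratio for matching through the query-commit model~\cite{GKS19,PT26}. To our knowledge, the four ratios considered here had not been improved; for knapsack see the table in~\cite{CCD25}. Barak et al.~\cite{BBC25} give a constant approximation for a different problem, in which paying reveals an item's size.

Grouping unlikely outcomes into blocks and using Poisson approximation are established ideas in stochastic optimization~\cite{BGK11,LY13,FLX18}, and Lemma~\ref{lem:bundle} follows them. Lemma~\ref{lem:scale} is a standard threshold argument from prophet inequalities. Our hardness proof encodes a graph in the pairwise interactions of rare events, as Mehta et al.~\cite{MNPR20} do for expected order statistics.

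The degree-based rates for feedback vertex set, and the lower bound that goes with them, come from~\cite{BBF99,BG96,CGHW98}. The random stopping time for Steiner tree is that of the ski-rental algorithm~\cite{KMMO94}. The resulting ratio has the form $1/(1-e^{-1/\rho})$ known from Goemans's threshold rounding (see~\cite{WS11}).

\paragraph{Organization}
Section~\ref{sec:bound} bounds the optimal knapsack strategy by the value of a game, and Section~\ref{sec:design} turns the game into a strategy. Section~\ref{sec:min} proves Theorem~\ref{thm:min}. The hardness part of Theorem~\ref{thm:knap} is in Section~\ref{sec:hard}.

\section{Bounding the Optimal Strategy for Knapsack}\label{sec:bound}

We start by moving the prices into the values.

\begin{defn}[Grade, surrogate and excess]
The \emph{grade} $\tau_i$ is the least solution of $\E(X_i-\tau_i)^+=\pi_i$. The \emph{surrogate} is $Y_i=\min\{X_i,\tau_i\}$ and the \emph{excess} is $Z_i=X_i-Y_i$. The \emph{payoff} of a run is $\Pi=Y(I)-Z(P\setminus I)$.
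\end{defn}

We will often use that $Z_i>0$ implies $Y_i=\tau_i$.

\begin{lemma}[\cite{KWW16,Sin18}]\label{lem:identity}
The expected utility of any strategy equals $\E[\Pi]$.
\end{lemma}
\begin{proof}
The event $i\in P$ is independent of $X_i$, and $\E Z_i=\pi_i$. Hence $\E\,\pi(P)=\E\,Z(P)$. Also $X(I)-Z(P)=\Pi$.
\end{proof}

An item with $\tau_i\le0$ never adds to the payoff, so a strategy loses nothing by replacing its probe with a private sample. We delete such items and assume that some item remains. Now $Y_i\geq 0$. Let
\[ K=\max\{Y(S): s(S)\le B\}, \]
so that $\Pi\le K$. We take $1/\eps$ to be an integer that is at least $100$, and fix the constants
\[
L=\eps^{-1},\quad C=\eps^{-2},\quad \theta=\eps^{3},\quad k=C/\theta,\quad M=\eps^{-5},\quad \Lambda=4\eps^{-8},\quad \Gamma=\eps^{-5}(\Lambda+1).
\]
We write $O_\eps(1)$ for a quantity bounded by a computable function of $\eps$.

\subsection{Scaling and Truncating the Values}

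Let $\lambda>0$ solve the piecewise linear equation $\lambda B=\sum_i\E(Y_i-\lambda s_i)^+$. Scale all values and prices so that both sides equal $1/2$. Then
\begin{equation}\label{eq:K}
K\le \tfrac12+\sum_i(Y_i-\lambda s_i)^+ ,\qquad\text{and so}\qquad \E K\le 1 .
\end{equation}
The next lemma shows that an additive error of $O(\eps)$ is enough.

\begin{lemma}\label{lem:scale}
$\OPT\ge1/4$.
\end{lemma}
\begin{proof}
Split the items into those of size at most $B/2$ and the rest. In one of the two classes, $\sum_i \E(Y_i-\lambda s_i)^+\ge1/4$. Go through that class in a fixed order, and stop once the selected size exceeds $B/2$. Probe $i$ if $\tau_i>\lambda s_i$, and select it if $Y_i>\lambda s_i$. The result is feasible and has $Z(P\setminus I)=0$. Let $q=\Pr[s(I)>B/2]$. Each item of the class is reached with probability at least $1-q$, independently of its value. So
\[ \E\,\Pi=\E\,\lambda s(I)+\E\sum_{i\in I}(Y_i-\lambda s_i)\ \ge\ q/4+(1-q)/4. \qedhere\]
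\end{proof}

In the \emph{truncated instance}, each item with $\tau_i>L$ gets value $\min\{X_i,L\}$ and price $0$. Such an item then has grade $L$, surrogate $\min\{Y_i,L\}$ and excess $0$.

\begin{lemma}\label{lem:trunc}
A strategy with additive error $\xi$ for the truncated instance can be converted efficiently into one with additive error $\xi+2\eps$ for the original instance.
\end{lemma}
\begin{proof}
Since $\lambda s_i\le 1/2$, we have $\sum_i\E(Y_i-\frac12)^+\le\frac12$. Hence $D:=\sum_i\E(Y_i-L)^+\le\frac12$ and $\sum_i\Pr[Y_i>L]\le\eps$. An optimal strategy can be run on the truncated instance by privately sampling the values that were cut off. So the truncated optimum is at least $\OPT-D$.

Let $\mathcal A$ be a strategy for the truncated instance. In the original instance, first probe the items with $\tau_i>L$ in a fixed order. If one has $Y_i>L$, select it and stop. If none does, run $\mathcal A$.

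Items passed over in the first stage have no excess. So if no $Y_i$ exceeds $L$, our payoff equals that of $\mathcal A$. If we stop at $i$, our payoff is $Y_i$. That of $\mathcal A$ is then at most $L+K_{-i}$, where $K_{-i}$ is defined like $K$ without item $i$. We reach $i$ with probability at least $1-\eps$. By independence, our expected payoff minus that of $\mathcal A$ is at least
\[ (1-\eps)D-\sum_i\Pr[Y_i>L]\cdot\E K_{-i}\ \ge\ D-2\eps. \qedhere\]
\end{proof}

Until the end of Section~\ref{sec:design}, all notation refers to the truncated instance. We keep the same $\lambda$, so Eq.~\eqref{eq:K} still holds. The sum in it now has independent terms in $[0,L]$ and mean at most $1/2$, and hence variance at most $L/2$. Therefore
\begin{equation}\label{eq:tail}
\E K^2\le L,\qquad \Pr[K\ge C]\le\eps^3,\qquad \E[K\,\one_{K\ge C}]\le\eps .
\end{equation}

\subsection{Small Values and Plentiful Values}

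Call item $i$ \emph{valuable} if $Y_i\ge\theta$; this is a random event. Let $G(b)$ be the optimum of the fractional knapsack problem with capacity $b$ and values $Y_i$, over the items that are not valuable. By LP duality,
\[ G(b)=\min_{\mu\ge0}\,\{\mu b+N(\mu)\},\qquad\text{where } N(\mu)=\sum_i\big(Y_i\one_{Y_i<\theta}-\mu s_i\big)^+ .\]
Put $\nu(\mu)=\E N(\mu)$ and $g(b)=\min_{\mu\ge0}\{\mu b+\nu(\mu)\}$. The function $g$ is nonnegative, nondecreasing, and computable in polynomial time. Taking $\mu=\lambda$ shows $g(B)\le1$.

\begin{lemma}\label{lem:small}
The random variable $\Delta=\sup_{0\le b\le B}|G(b)-g(b)|$ satisfies $\E\Delta\le2\eps$.
\end{lemma}
\begin{proof}
Both $N$ and $\nu$ are continuous and nonincreasing. Let $\mu_0$ be the least $\mu\geq0$ with $\nu(\mu)\le1$. Choose $\mu_0\le\dots\le\mu_r$ with $r\le1/\eps$, such that $\nu$ drops by at most $\eps$ at each step and $\nu(\mu_r)=0$. Let $D=\max_j|N(\mu_j)-\nu(\mu_j)|$. Since $\operatorname{Var}N(\mu_j)\le\theta\nu(\mu_j)$, we get $\E D^2\le r\theta\le\eps^2$. By monotonicity, $|N(\mu)-\nu(\mu)|\le D+\eps$ for all $\mu\ge\mu_0$.

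Since $g(b)\le1$, the minimum defining $g(b)$ is attained at some $\mu\ge\mu_0$. If $0\le\mu<\mu_0$, then $\nu(\mu_0)=1$ and $N(\mu)\ge1-D\ge g(b)-D$. Together these give $\Delta\le D+\eps$.
\end{proof}

A \emph{level} is a multiple of $\eps\theta$ in $[\theta,L]$. There are at most $\eps^{-5}$ levels. For a valuable item, let $\tilde Y_i$ be $Y_i$ rounded down to a level, so $\tilde Y_i\ge(1-\eps)Y_i$.

Sort the items by nondecreasing size. A level $v$ is \emph{plentiful} if $\sum_i\Pr[Y_i\ge v]\ge\Lambda$. In that case, let $Q_v$ be the shortest prefix of the items on which this sum reaches $\Lambda$, and let $\sigma_v$ be the largest size in $Q_v$. For the other levels let $Q_v=V$. Note that $Q_v\subseteq Q_{v'}$ when $v\le v'$.

\begin{defn}[Hit]
Item $i$ is a \emph{hit} if it is valuable and $i\in Q_{\tilde Y_i}$. Let $q_i$ be the probability of this event. We call $i$ a \emph{candidate} if $q_i>0$.
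\end{defn}

Hits are independent, and they have two useful properties:
\begin{equation}\label{eq:hits}
\sum_iq_i\le\Gamma,\qquad\text{and every candidate with $Z_i>0$ is a hit.}
\end{equation}
The first holds because each level contributes at most $\Lambda+1$. For the second, $Z_i>0$ means that $Y_i$ takes its largest possible value, and the sets $Q_v$ grow with $v$.

A valuable item that is not a hit has a plentiful level $v$ and size at least $\sigma_v$. We will be able to replace it by a member of $Q_v$. This suggests giving leftover capacity $b\in[0,B]$ the value
\begin{equation}\label{eq:psi}
\psi(b)=\max_{\T}\Big\{\sum_{v\in\T}v+g\Big(b-\sum_{v\in\T}\sigma_v\Big)\Big\}.
\end{equation}
Here $\T$ ranges over multisets of at most $k$ plentiful levels with $\sum_{v\in\T}\sigma_v\le b$. Set $\psi(b)=-\infty$ for $b<0$. Then $\psi$ is nondecreasing, and $\psi(b)\ge0$ exactly when $b\ge0$. Evaluating $\psi$ takes $O_\eps(1)$ evaluations of $g$.

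\subsection{Rounding the Sizes}

\begin{lemma}\label{lem:sizes}
We can efficiently compute sizes $\bar s_i\ge s_i$ for the candidates, with $O_\eps(1)$ distinct values, such that the following holds with probability at least $1-\eps/M$. Every set $J$ of hits with $s(J)\le B$ satisfies
\begin{equation}\label{eq:sizes}
\bar s(J)\le B\qquad\text{and}\qquad \psi(B-\bar s(J))\ge\min\{C,\psi(B-s(J))\}-\eps .
\end{equation}
\end{lemma}
\begin{proof}
Let $\delta=\eps/\big(M(C/\eps+1)9^{\Gamma}\big)$. Cut the sorted list of candidates greedily into consecutive groups. Each group is either a single item with $q_i>\delta$ or a maximal run with $\sum q_i\le\delta$. Two adjacent groups have total probability above $\delta$, so there are at most $2\Gamma/\delta+1$ groups. Let $\bar s_i$ be the largest size in the group of $i$.

If Eq.~\eqref{eq:sizes} fails for $J$, then $\psi(B-s(J))\ge c>\psi(B-\bar s(J))$ for some $c\in\{0,\eps,2\eps,\dots,C\}$. Round the sizes in $J$ one at a time, and look at the step where $\psi$ falls below $c$. This gives a partition $J=J_1\cup J_2\cup\{i\}$ with
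\[ \psi(b-s_i)\ge c>\psi(b-\bar s_i),\qquad\text{where } b=B-\bar s(J_1)-s(J_2). \]

Fix $c$, $J_1$ and $J_2$. All items $i$ that satisfy this condition lie in one group, because $\bar s_i\le s_{i'}$ whenever $i'$ is in a later group than $i$. That group is not a singleton, because $s_i\ne\bar s_i$. So these items have total probability at most $\delta$. By independence and a union bound, the failure probability is at most
\[ (C/\eps+1)\,\delta\sum_{J_1\cap J_2=\emptyset}\ \prod_{j\in J_1\cup J_2}q_j\ =\ (C/\eps+1)\,\delta\prod_j(1+2q_j)\ \le\ (C/\eps+1)\,\delta e^{2\Gamma}\ \le\ \eps/M. \qedhere\]
\end{proof}

\subsection{A Game that Bounds the Optimum}

Let $\bar Z_i$ be $Z_i$ rounded up to a multiple of $\eps/\Gamma$ if $Z_i\le M$, and let $\bar Z_i=\infty$ otherwise. The \emph{mark} of a hit $i$ is the triple $(\tilde Y_i,\bar Z_i,\bar s_i)$. There are $O_\eps(1)$ possible marks. For multisets $J\subseteq H$ of marks, define
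\begin{align*}
\gain(J)&=\min\{C,\ \tilde Y(J)+\psi(B-\bar s(J))\},\\
f(H)&=\max\{\gain(J)-\bar Z(H\setminus J):\ J\subseteq H,\ \bar s(J)\le B\},\\
\hat f(H)&=\max\{f(H),\ C-M\}.
\end{align*}
When $\bar s(J)\le B$ we have $0\le\gain(J)\le C$. The score $f$ may be $-\infty$, while $\hat f$ lies in $[C-M,C]$.

\begin{defn}[Item game]
A player probes candidates adaptively and for free. A probe shows whether the item is a hit and, if so, its mark. On stopping, the player receives $\hat f(H)$, where $H$ is the multiset of all marks seen. The \emph{value} of the game is the largest expected score.
\end{defn}

\begin{lemma}\label{lem:upper}
The item game has value at least $\OPT-8\eps$.
\end{lemma}
\begin{proof}
The player simulates an optimal strategy. Whenever it needs a value $X_i$, it probes $i$ if $i$ is a candidate, and samples $X_i$ conditionally on what it saw. Let $H$ be the hits in $P$, and let $J=I\cap H$. We bound $\Pi-\hat f(H)$.

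If the event of Lemma~\ref{lem:sizes} fails, we use $\Pi-\hat f(H)\le K+M$. By Cauchy--Schwarz and Eq.~\eqref{eq:tail}, this case contributes at most $\sqrt{L\eps/M}+\eps\le2\eps$ in expectation. If the event holds, we claim that
\begin{equation}\label{eq:compare}
\Pi-\hat f(H)\ \le\ K\one_{K\ge C}+\eps|H|/\Gamma+\eps K+\Delta+\eps .
\end{equation}
The right side is nonnegative and has expectation at most $6\eps$, so the claim proves the lemma.

If some $i\in H\setminus J$ has $Z_i>M$, then $\Pi\le K-M$. Hence $\Pi-\hat f(H)\le K-C$, and Eq.~\eqref{eq:compare} holds. Otherwise $\bar Z(H\setminus J)\le Z(P\setminus I)+\eps|H|/\Gamma$. Since $\bar s(J)\le B$, this gives
\[ \Pi-\hat f(H)\le Y(I)-\gain(J)+\eps|H|/\Gamma . \]
When $K\ge C$ we are done, so assume $K<C$.

Write $I=J\cup A\cup S$, where $A$ contains the valuable items that are not hits and $S$ contains the items that are not valuable. Then $|A|\le K/\theta<k$. Use the levels of the items of $A$ as $\T$ in Eq.~\eqref{eq:psi}. Their sizes $\sigma_v$ add up to at most $s(A)$, so
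\[ \psi(B-s(J))\ \ge\ \tilde Y(A)+g(s(S))\ \ge\ \tilde Y(A)+Y(S)-\Delta. \]
Thus $\tilde Y(J)+\psi(B-s(J))\ge(1-\eps)Y(I)-\Delta$. Since $Y(I)<C$, Eq.~\eqref{eq:sizes} now gives $\gain(J)\ge(1-\eps)Y(I)-\Delta-\eps$. This proves Eq.~\eqref{eq:compare}.
\end{proof}

\section{Designing an Adaptive Strategy for Knapsack}\label{sec:design}

The item game still has exponentially many states. We shrink it by probing items in groups.

\begin{defn}[Bundle game]
A \emph{bundle} is a list of candidates with the same rounded size. To probe a bundle is to probe its items in order until the first hit. The outcome is the mark of that hit, or nothing if there is none. Given a partition of the candidates into bundles, the \emph{bundle game} is played like the item game, with each bundle probed at most once. Its score may be either $f$ or $\hat f$.
\end{defn}

\begin{lemma}\label{lem:bundle}
We can efficiently partition the candidates into $O_\eps(1)$ bundles so that the value of the bundle game with score $\hat f$ is at least the value of the item game minus $\eps$.
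\end{lemma}

\begin{lemma}\label{lem:safe}
Changing the score from $\hat f$ to $f$ lowers the value of the bundle game by at most $\eps$.
\end{lemma}

\begin{lemma}\label{lem:run}
A strategy for the bundle game with score $f$ and expected score $W\ge0$ can be converted efficiently into a knapsack strategy with expected utility at least $W-5\eps$.
\end{lemma}

We first check that these lemmas give the scheme.

\begin{proof}[Proof of Theorem~\ref{thm:knap}, algorithmic part]
The bundle game has $O_\eps(1)$ states, and the score $f$ of a state takes $O_\eps(1)$ evaluations of $\psi$. So backward induction finds an optimal deterministic strategy in time $F(\eps)N^{O(1)}$. Its expected score is at least $f(\emptyset)\geq 0$. It is also at least $\OPT-10\eps$, by Lemmas~\ref{lem:upper}, \ref{lem:bundle} and~\ref{lem:safe}. Lemmas~\ref{lem:run} and~\ref{lem:trunc}, whose conversions are deterministic, turn it into a strategy for the original instance with additive error $17\eps$. By Lemma~\ref{lem:scale} the relative error is at most $68\eps$. Rescaling $\eps$ completes the proof.
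\end{proof}

\subsection{Forming the Bundles}

\begin{proof}[Proof of Lemma~\ref{lem:bundle}]
Let $m$ be the number of possible marks and let $\eta=\eps/(3M)$. For a candidate $i$, let $d_i$ be the distribution of its mark given that it is a hit. The \emph{type} of $i$ consists of $\bar s_i$ and the vector $d_i$ with its entries rounded down to multiples of $\eta/(m\Gamma)$. The number $T$ of types is $O_\eps(1)$. For each type $t$, let $d^t$ be the distribution $d_i$ of one of its members. Then $\|d_i-d^t\|_1\le\eta/\Gamma$ for all its members.

Let $\beta=\eta/(5\Gamma+2T)$. A candidate with $q_i>\beta$ forms a bundle by itself, and behaves in the same way in both games. Call the other candidates \emph{light}. Pack the light candidates of each type into bundles of \emph{mass} $\sum q_i$ at most $2\beta$, with at most one bundle per type having mass $\beta$ or less. There are at most $\Gamma/\beta+T$ bundles in all.

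An \emph{ideal probe} of type $t$ and mass $q$ returns a Poisson number of independent marks from $d^t$, with mean $q$. The ideal version of either game uses ideal probes in place of the light items or their bundles. A light item can be coupled with its ideal probe so that they differ with probability at most $q_i^2+q_i\eta/\Gamma$. These bounds sum to at most $\beta\Gamma+\eta$.

For a bundle of mass $q$, couple each member in this way. The union of the members' ideal probes is an ideal probe of mass $q$. It equals the outcome of the bundle unless some coupling fails or the union has at least two marks. This has probability at most $2q^2+q\eta/\Gamma$, and these bounds sum to at most $4\beta\Gamma+\eta$. The range of $\hat f$ has length $M$. So passing to the ideal versions changes the two values by at most $M(5\beta\Gamma+2\eta)$ in total.

We now simulate the ideal item game inside the ideal bundle game. For each type, lay its bundles of light items end to end as intervals whose lengths are their masses. When a bundle is probed, place its marks at independent uniform points of its interval. This reveals part of a marked Poisson process of rate one. When the simulated player probes a light item $i$, give it the marks in the next unread interval of length $q_i$ for its type. Probe only the bundles needed to cover that interval. By independent increments, the simulated player sees exactly the ideal item game.

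When it stops, we have revealed at most $2\beta$ of unread length for each type. Conditioned on all that it saw, the unread parts contain a mark with probability at most $2\beta T$. If they contain none, the two scores agree. The total loss is at most $M(5\beta\Gamma+2\beta T+2\eta)=\eps$.
\end{proof}

\subsection{Avoiding Large Losses}

The score $\hat f$ forgives very large losses. A real strategy cannot ignore them even when they are rare, because an excess can be arbitrarily larger than $\OPT$. We show that they can be avoided altogether.

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Let $H$ denote the marks actually seen so far. A bundle with rounded size $z$ is \emph{safe} if some $J\subseteq H$ has $\bar s(J)+z\le B$ and $\bar Z(H\setminus J)\le M$. Simulate an optimal strategy for $\hat f$. When it asks for a safe bundle, probe it. When it asks for an unsafe one, give it a privately sampled outcome instead. Throughout we have $f(H)\ge-M$, because each new mark can be added to the set $J$ that made its bundle safe.

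At the end, let $H'\supseteq H$ be the marks given to the simulated strategy. Suppose $f(H')>C-M$, and let $J'$ attain $f(H')$. Then $\bar Z(H'\setminus J')<M$. If $J'$ contained a privately sampled mark, then its bundle would have been safe: the actual marks in $J'$ seen before that time are a witness. So $J'\subseteq H$, and $f(H)\ge f(H')=\hat f(H')$.

In the remaining case $\hat f(H')=C-M$, and we lose at most $C$. Let $p$ be the probability of this case. Stopping at once has a nonnegative score, so $0\le\E\hat f(H')\le C-pM$. The expected loss is therefore at most $C^2/M=\eps$.
\end{proof}

\subsection{Filling the Knapsack}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
The strategy has three steps.
\begin{enumerate}
\item Play the bundle game on the real items, and let $H$ be the hits found. Select a set $J\subseteq H$ that attains $f(H)$. Let $\T$ attain $\psi(B-\bar s(J))$, and put $b=B-\bar s(J)-\sum_{v\in\T}\sigma_v$.
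\item For each $v\in\T$, go through the unselected items $i\in Q_v$ with $\tau_i\ge v$, probing them if necessary. Stop at the first one with $Y_i\ge v$, if any, and select it.
\item Fill a further capacity of $b$ greedily. Give item $i$ the priority $\min\{Y_i,\theta\}/s_i$ if it is probed, and $\min\{\tau_i,\theta\}/s_i$ if not. Repeatedly take the unselected item of highest priority that still fits, breaking ties by index. Select it if it is probed, and otherwise probe it.
\end{enumerate}
The selected set has size at most $B$.

Only items of $H\setminus J$ can be probed, left unselected, and have positive excess. In Step~1 this follows from Eq.~\eqref{eq:hits}. In Step~2, an item that is passed over has $Y_i<v\le\tau_i$. In Step~3, an item with $Y_i=\tau_i$ keeps its priority when probed, and so is selected next. Hence $Z(P\setminus I)\le\bar Z(H\setminus J)$. In particular, we always have $\Pi\ge f(H)-C$.

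Priorities can only drop on probing. So Step~3 selects the same items as the greedy algorithm that knows the values $\min\{Y_i,\theta\}$. That algorithm is within $\theta$ of the fractional optimum. Steps~1 and~2 select only valuable items, so Step~3 collects surrogate value at least $G(b)-\theta$.

Call the outcome \emph{good} if $K<C$ and, for every plentiful $v$, at least $k$ items of $Q_v$ have $Y_i\ge v$. The number of such items has mean at least $\Lambda\ge2k$ and variance at most its mean. By Chebyshev's inequality, it is below $k$ with probability at most $4/\Lambda=\eps^8$. With Eq.~\eqref{eq:tail}, the outcome is good with probability at least $1-2\eps^3$.

For a good outcome, every feasible set has fewer than $k$ valuable items, so each search in Step~2 succeeds. Then
\[ \Pi\ \ge\ \tilde Y(J)+\sum_{v\in\T}v+G(b)-\theta-\bar Z(H\setminus J)\ \ge\ f(H)-\Delta-\theta . \]
By Lemma~\ref{lem:small}, $\E\,\Pi\ge W-2\eps-\theta-2\eps^3C\ge W-5\eps$.
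\end{proof}

\section{Applications of \frugal{} Algorithms to Disutility-Minimization}\label{sec:min}

In this section $\tau_i$ is the largest solution of $\E(\tau_i-X_i)^+=\pi_i$, and we put $Y_i=\max\{X_i,\tau_i\}$ and $Z_i=Y_i-X_i$. As in Lemma~\ref{lem:identity}, the expected disutility of any strategy is
\begin{equation}\label{eq:minid}
\E\,[\,Y(I)+h(I)+Z(P\setminus I)\,].
\end{equation}
We use Singla's reduction in a form that allows random bits and dependence on the history. The proof is his, and we include it for completeness.

\begin{defn}[\frugal{} algorithm]
A \frugal{} algorithm for weights $Y$ works in rounds. In each round it assigns to every unselected element $i$ a nondecreasing function $T_i:\mathbb R_{\ge0}\to\mathbb R\cup\{\infty\}$. If some $T_i(Y_i)$ is finite, it irrevocably selects the minimizer, breaking ties by index, and learns its weight. Otherwise the round selects nothing. The algorithm has no other access to the weights.
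\end{defn}

\begin{lemma}[\cite{Sin18}]\label{lem:frugal}
An efficient \frugal{} algorithm with expected approximation ratio $\alpha$ on all nonnegative weights gives an efficient $\alpha$-approximation in the PoI world.
\end{lemma}
\begin{proof}
Let $\ell_i=Y_i$ for probed elements and $\ell_i=\tau_i\le Y_i$ for the others. To run a round, find the minimizer $j$ of $T_j(\ell_j)$. If the minimum is infinite, the round selects nothing. Otherwise, if $j$ is probed, it is the true minimizer by monotonicity, and we select it. If $j$ is not probed, we probe it and repeat. When $Z_j>0$ the probe does not change $\ell_j$, so $j$ is selected next.

Thus we run the algorithm on the weights $Y$ with $Z(P\setminus I)=0$. Our expected disutility is at most $\alpha\,\E\min_I\{Y(I)+h(I)\}$, with the minimum over feasible sets. By Eq.~\eqref{eq:minid}, this expected minimum is a lower bound for every strategy.
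\end{proof}

Our first two algorithms use \emph{rising offers}. Each unselected element has an offer $p_i$, initially $0$, which grows with time at a rate $a_i\ge0$. When an offer reaches $Y_i$, element $i$ is selected, its offer is frozen, and the rates are recomputed. Ties are handled one element at a time. Such an algorithm is \frugal: let $T_i(y)$ be the first remaining time at which the offer is at least $y$ under the current rates, or $\infty$ if there is none. We always have $p_i\le Y_i$, with equality for selected elements.

\subsection{Feedback Vertex Set}

Here $V$ is the vertex set of an undirected graph $G$, a set $I$ is feasible if $G-I$ has no cycle, and $h=0$.

At any time, let $H$ be the subgraph induced by the vertices that lie on a cycle of $G-I$. Raise the offer of each $v\in H$ at rate $d_H(v)-1$, and keep the other offers fixed. Stop when $H$ is empty. Since $H$ has minimum degree at least $2$, every round selects a vertex.

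\begin{lemma}
This algorithm is a $3$-approximation.
\end{lemma}
\begin{proof}
Let $\mu(H)=|E(H)|-|V(H)|+c(H)$, where $c(H)$ is the number of components. This quantity is nonnegative, and it is zero exactly for forests. Deleting a vertex of degree $d$ lowers it by at most $(d-1)^+$. So an optimal solution $I^*$ satisfies
\[ \sum_{v\in I^*\cap H}(d_H(v)-1)\ge\mu(H). \]
Let $H_t$ be the graph $H$ at time $t$. Integrating over time gives $Y(I^*)\ge p(I^*)\ge\int\mu(H_t)\,dt$, where $p$ denotes the final offers.

Now fix a round with graph $H$, and let $S$ be the set of vertices selected in this round or later. Each of them lies on a surviving cycle when it is selected, and that cycle is contained in $H$. So deleting $S$ from $H$ in order lowers $\mu$ at every step, and $|S|\le\mu(H)$. Since all degrees in $H$ are at least $2$,
\[ \sum_{v\in S}(d_H(v)-1)\ \le\ |S|+\sum_{v\in H}(d_H(v)-2)\ =\ |S|+2\big(|E(H)|-|V(H)|\big)\ \le\ 3\mu(H). \]
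The left side is the rate at which the offers to the final solution grow in this round. Hence $Y(I)=p(I)\le3\int\mu(H_t)\,dt\le3Y(I^*)$.
\end{proof}

With Lemma~\ref{lem:frugal}, this proves the first part of Theorem~\ref{thm:min}.

\subsection{Prize-Collecting Steiner Tree}

We are given a connected graph on $V\cup\{r\}$ with nonnegative edge costs. Let $\St(S)$ be the least cost of a tree connecting $S$ to the root $r$. Selecting $i$ means paying its penalty $X_i$. Every $I$ is feasible, and $h(I)=\St(V\setminus I)$. Our algorithm also outputs a tree, and the bound holds with the cost of that tree in place of $h(I)$. The rates come from the following lemma.

\begin{lemma}\label{lem:shares}
Fix $\rho>\ln4$. Given $R\subseteq V$, we can find in polynomial time a vector $a\in\mathbb R_{\ge0}^R$ and a tree connecting $R$ to $r$, such that the tree costs at most $\rho\, a(R)$, and $a(S)\le\St(S)$ for every $S\subseteq R$.
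\end{lemma}
\begin{proof}
Fix a constant $\kappa$. A \emph{directed component} is a pair $(A,v)$ with $v\in A\subseteq R\cup\{r\}$ and $2\le|A|\le\kappa$. Its cost is that of a cheapest tree containing $A$. It \emph{leaves} a set $U$ if $v\notin U$ and $A\cap U\ne\emptyset$. The directed component LP puts nonnegative weights of least total cost on the components, so that weight at least $1$ leaves every nonempty $U\subseteq R$. We use three known facts. (Attaching each terminal by a zero-cost pendant edge makes our components the usual full components.)
\begin{itemize}
\item The LP has a polynomial-time separation oracle~\cite{BGRS13}. So we can compute an optimal dual solution $(y_U)$ with polynomial support.
\item For any fixed $\xi>0$, a Steiner tree of cost at most $(\ln4+\xi)$ times the LP value can be found in polynomial time~\cite{GORZ12}. That paper uses an undirected form of the LP, which is equivalent~\cite{PV03}.
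\item Any set of terminals can be connected by a tree of components with at most $\kappa$ of these terminals each, at a total cost of at most $\gamma=1+1/\lfloor\log_2\kappa\rfloor$ times the optimum~\cite{BD97}.
\end{itemize}
Assign the amount $y_U/\gamma$ to an arbitrary member of $U$, and let $a_i$ be the total assigned to $i$. The tree from the second fact costs at most $(\ln4+\xi)\gamma\,a(R)$. This is at most $\rho\,a(R)$ for suitable $\kappa$ and $\xi$.

For $S\subseteq R$, apply the third fact to $S\cup\{r\}$, and direct the components towards $r$. Every $U$ that meets $S$ is left by one of them. Dual feasibility gives $\gamma\,a(S)\le\sum_{U\cap S\ne\emptyset}y_U\le\gamma\,\St(S)$.
\end{proof}

The algorithm has an integer parameter $m$. Put $w_j=(1+\frac1{\rho m})^j$, and draw $j\in\{1,\dots,m\}$ with probability proportional to $w_j$. Raise the offers at the rates that Lemma~\ref{lem:shares} gives for the current set $R=V\setminus I$. At time $j/m$, stop and output the cheapest tree computed so far. Since $R$ only shrinks, this tree connects all unselected vertices to $r$.

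\begin{lemma}
The expected approximation ratio of this algorithm is at most $1/\big(1-(1+\frac1{\rho m})^{-m}\big)$.
\end{lemma}
\begin{proof}
Imagine running the process until time $1$. The real run is a prefix of this one. Let $R_t$ and $a^t$ be the set and the rates at time $t$, and let $D(t)=\int_0^ta^u(R_u)\,du$ be the sum of all offers.

Suppose an optimal solution connects the set $S$. The offers to $V\setminus S$ total at most $Y(V\setminus S)$. The offers to $S$ total $\int_0^1a^t(S\cap R_t)\,dt\le\St(S)$. So $D(1)$ is at most the optimum.

Write $D_j=D(j/m)$. If we stop at time $j/m$, the penalties total at most $D_j$. The tree costs at most $\rho\,a^t(R_t)$ for every $t\le j/m$. Averaging over the last interval of length $1/m$, it costs at most $\rho m(D_j-D_{j-1})$. Since $(1+\rho m)w_j=\rho m\,w_{j+1}$, the expected cost is at most
\[
\frac{\sum_jw_j\big((1+\rho m)D_j-\rho mD_{j-1}\big)}{\sum_jw_j}
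=\frac{\sum_j(w_{j+1}D_j-w_jD_{j-1})}{\sum_j(w_{j+1}-w_j)}
=\frac{w_{m+1}}{w_{m+1}-w_1}\,D(1). \qedhere
\]
\end{proof}

As $m\to\infty$ and $\rho\to\ln4$, the ratio tends to $1/(1-e^{-1/\ln4})\approx1.9459<1.946$. With Lemma~\ref{lem:frugal}, this proves the second part of Theorem~\ref{thm:min}.

\subsection{Uncapacitated Facility Location}

Here $V$ is a set of facilities, which lie in a metric space together with a nonempty set of clients. Every nonempty $I$ is feasible, and $h(I)=\sum_jd(j,I)$, with the sum over clients. Mahdian, Ye and Zhang~\cite{MYZ06} prove that the following algorithm is a $1.52$-approximation for opening costs $Y$, with $\delta=1.504$.

The first phase is the greedy algorithm of~\cite{JMM03} that lets clients switch facilities, run with costs $\delta Y$. Time $t$ increases from $0$, and an unopened facility $i$ opens when
\[ \sum_j\big(\min\{t,d(j,I)\}-d(i,j)\big)^+ \]
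reaches $\delta Y_i$, where $d(j,\emptyset)=\infty$. The phase ends when $t\ge d(j,I)$ for all clients $j$. The second phase repeatedly computes the savings $u_i=h(I)-h(I\cup\{i\})$. Among the facilities with $Y_i<u_i$, it opens one that minimizes $Y_i/u_i$.

Both phases are \frugal. In the first, let $T_i(y)$ be the first remaining time in the phase at which the sum is at least $\delta y$ for the current $I$, or $\infty$ if there is none. In the second, let $T_i(y)=y/u_i$ if $y<u_i$, and $\infty$ otherwise. These functions are nondecreasing and depend only on the history. Lemma~\ref{lem:frugal} now completes the proof of Theorem~\ref{thm:min}.

\begin{thebibliography}{MNPR20}\small

\bibitem[AGH+24]{AGH24} A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and M.~Mahdavi. Prize-collecting Steiner tree: a 1.79 approximation. In \emph{STOC}, 2024.

\bibitem[BBC+25]{BBC25} Z.~Barak, A.~Berlin, I.~R. Cohen, A.~Eden, O.~Porat, and I.~Talgam-Cohen. Pandora's knapsack via simple policies. arXiv:2509.05956, 2025.

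\bibitem[BBF99]{BBF99} V.~Bafna, P.~Berman, and T.~Fujito. A 2-approximation algorithm for the undirected feedback vertex set problem. \emph{SIAM J. Discrete Math.}, 12(3), 1999.

\bibitem[BD97]{BD97} A.~Borchers and D.-Z. Du. The $k$-Steiner ratio in graphs. \emph{SIAM J. Comput.}, 26(3), 1997.

\bibitem[BG96]{BG96} A.~Becker and D.~Geiger. Optimization of Pearl's method of conditioning and greedy-like approximation algorithms for the vertex feedback set problem. \emph{Artificial Intelligence}, 83(1), 1996.

\bibitem[BGK11]{BGK11} A.~Bhalgat, A.~Goel, and S.~Khanna. Improved approximation results for stochastic knapsack problems. In \emph{SODA}, 2011.

\bibitem[BGRS13]{BGRS13} J.~Byrka, F.~Grandoni, T.~Rothvo{\ss}, and L.~Sanit\`a. Steiner tree approximation via iterative randomized rounding. \emph{J. ACM}, 60(1), 2013.

\bibitem[CCD25]{CCD25} S.~Chawla, D.~Christou, and T.~Dang. Commitment gap via correlation gap. arXiv:2508.20246, 2025.

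\bibitem[CCHS24]{CCHS24} S.~Chawla, D.~Christou, A.~Harlev, and Z.~Scully. Combinatorial selection with costly information. arXiv:2412.03860, 2024.

\bibitem[CGHW98]{CGHW98} F.~Chudak, M.~Goemans, D.~Hochbaum, and D.~Williamson. A primal-dual interpretation of two 2-approximation algorithms for the feedback vertex set problem in undirected graphs. \emph{Oper. Res. Lett.}, 22, 1998.

\bibitem[FLX18]{FLX18} H.~Fu, J.~Li, and P.~Xu. A PTAS for a class of stochastic dynamic programs. In \emph{ICALP}, 2018.

\bibitem[GJSS19]{GJSS19} A.~Gupta, H.~Jiang, Z.~Scully, and S.~Singla. The Markovian price of information. In \emph{IPCO}, 2019.

\bibitem[GKS19]{GKS19} B.~Gamlath, S.~Kale, and O.~Svensson. Beating greedy for stochastic bipartite matching. In \emph{SODA}, 2019.

\bibitem[GORZ12]{GORZ12} M.~Goemans, N.~Olver, T.~Rothvo{\ss}, and R.~Zenklusen. Matroids and integrality gaps for hypergraphic Steiner tree relaxations. In \emph{STOC}, 2012.

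\bibitem[HMM26]{HMM26} M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni. Metric facility location at the approximation threshold. arXiv:2611.35229, 2026.

\bibitem[IK75]{IK75} O.~Ibarra and C.~Kim. Fast approximation algorithms for the knapsack and sum of subset problems. \emph{J. ACM}, 22(4), 1975.

\bibitem[JMM+03]{JMM03} K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi, and V.~Vazirani. Greedy facility location algorithms analyzed using dual fitting with factor-revealing LP. \emph{J. ACM}, 50(6), 2003.

\bibitem[KMMO94]{KMMO94} A.~Karlin, M.~Manasse, L.~McGeoch, and S.~Owicki. Competitive randomized algorithms for nonuniform problems. \emph{Algorithmica}, 11(6), 1994.

\bibitem[KWW16]{KWW16} R.~Kleinberg, B.~Waggoner, and E.~G. Weyl. Descending price optimally coordinates search. In \emph{EC}, 2016.

\bibitem[LY13]{LY13} J.~Li and W.~Yuan. Stochastic combinatorial optimization via Poisson approximation. In \emph{STOC}, 2013.

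\bibitem[MNPR20]{MNPR20} A.~Mehta, U.~Nadav, A.~Psomas, and A.~Rubinstein. Hitting the high notes: subset selection for maximizing expected order statistics. In \emph{NeurIPS}, 2020.

\bibitem[MYZ06]{MYZ06} M.~Mahdian, Y.~Ye, and J.~Zhang. Approximation algorithms for metric facility location problems. \emph{SIAM J. Comput.}, 36(2), 2006.

\bibitem[PT26]{PT26} B.~Peng and Z.~G. Tang. Harmonic ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.

\bibitem[PV03]{PV03} T.~Polzin and S.~Vahdati Daneshmand. On Steiner trees and minimum spanning trees in hypergraphs. \emph{Oper. Res. Lett.}, 31(1), 2003.

\bibitem[Sin18]{Sin18} S.~Singla. The price of information in combinatorial optimization. In \emph{SODA}, 2018. arXiv:1711.00405.

\bibitem[Wei79]{Wei79} M.~Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 47(3), 1979.

\bibitem[WS11]{WS11} D.~Williamson and D.~Shmoys. \emph{The Design of Approximation Algorithms}. Cambridge University Press, 2011.

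\end{thebibliography}

\appendix
\section{Limits for Knapsack}

\subsection{Why the surrogate bound cannot give an approximation scheme}\label{sec:example}

Let $B=2$. Two items have size $1$, price $1$, and value $0$ or $3$ with equal probability, so their grades are $1$. A third item has size $2$, price $0$ and value $3/2$. Then $\E K=\frac14\cdot2+\frac34\cdot\frac32=\frac{13}8$.

Suppose we probe one of the small items. After seeing $3$, it is best to probe the other, for an expected $7/2$ net of the second price. After seeing $0$, it is best to take the third item. The expected utility is $-1+\frac12\cdot\frac72+\frac12\cdot\frac32=\frac32$, the same as taking the third item at once. So $\E K=\frac{13}{12}\OPT$.

\subsection{Hardness for knapsack}\label{sec:hard}

We prove the second part of Theorem~\ref{thm:knap} by a reduction from independent set. The notation here is independent of Section~\ref{sec:bound}. We are given a graph $([n],E)$ and an integer $1\le k\le n$.

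\paragraph{The instance.}
Give each edge a label that belongs to both its endpoints, and add private labels until every vertex $i$ has a set $A_i$ of exactly $n$ labels. Number the labels $0,\dots,m-1$, and let $\ell=2m$. For $0\le t<\ell$, let $a_i(t)=1$ if $t\in A_i$ or $\ell-1-t\in A_i$, and let $a_i(t)=0$ otherwise. Put
\[ W=\sum_{t=0}^{\ell-1}(\ell-t)(t+1)+2n(\ell+1),\qquad R=n^4(\ell+1)^4+2n^3(\ell+1)(W+2),\qquad p=\frac1{10R}. \]
Vertex $i$ becomes an item of size $1$ and price $\pi=p^2W(k-\frac12)$. Its value $X_i\in\{0,\dots,\ell\}$ is given by
\[ \Pr[X_i>t]=p\,(\ell-t+a_i(t))\qquad(0\le t<\ell), \]
which is nonincreasing in $t$. One more item has size $n$, price $0$ and value $\ell$. The capacity is $n$.

Let $P$ now denote the probed items of size $1$. The best selection has value $\ell+(X(P)-\ell)^+$, and we call the second term the \emph{bonus}. For $x,x'\in\{0,\dots,\ell\}$, the number $(x+x'-\ell)^+$ counts the $t$ with $x>t$ and $x'>\ell-1-t$. So for $i\neq j$,
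\[ \E(X_i+X_j-\ell)^+=p^2\sum_{t=0}^{\ell-1}(\ell-t+a_i(t))(t+1+a_j(t))=p^2\,(W+2\cdot\one_{ij\in E}). \]
For a set $U\subseteq[n]$ spanning $e(U)$ edges, define
\[ \Phi(U)=\sum_{\{i,j\}\not\subseteq U}(W+2\cdot\one_{ij\in E})-W(k-\tfrac12)(n-|U|)\ =\ \Phi_0-\tfrac W2(|U|-k)^2-2e(U), \]
where $\Phi_0$ does not depend on $U$. Thus $\Phi(U)=\Phi_0$ if $U$ is an independent set of size $k$, and $\Phi(U)\le\Phi_0-1$ otherwise. Let $q=n(\ell+1)p$, which is at least $\sum_i\Pr[X_i\ne0]$.

\paragraph{An upper bound for every strategy.}
Take a deterministic strategy, and let $U$ be the set of unit items that it does not probe when all their values are zero. The bonus is zero if at most one value is nonzero, or if all nonzero values lie in $U$. Three or more values are nonzero with probability at most $q^3$, and the bonus is always at most $n\ell$. With probability at least $1-q$, the strategy pays $\pi(n-|U|)$. Its expected utility is therefore at most
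\[ \ell+p^2\Phi(U)+n\ell q^3+n\pi q\ \le\ \ell+p^2\Phi(U)+Rp^3\ =\ \ell+p^2(\Phi(U)+0.1). \]

\paragraph{A strategy for every set.}
Given $U$, probe the unit items outside $U$. If any is nonzero, probe those in $U$ as well. For each pair $\{i,j\}\not\subseteq U$, this earns the bonus $(X_i+X_j-\ell)^+$ whenever all other values are zero. The expected payment is at most $\pi(n-|U|)+n\pi q$. So the expected utility is at least
\[ \ell+p^2\Phi(U)-qn^2p^2(W+2)-n\pi q\ \ge\ \ell+p^2(\Phi(U)-0.1). \]

\paragraph{The reduction.}
Run a fully polynomial scheme with $\eps=p^2/(4n\ell)$, whose inverse is polynomial in $n$. Since $\OPT\le n\ell$, the additive error is at most $p^2/4$. Compute the set $U$ of the resulting strategy by answering $0$ to each probe of a unit item. If the graph has an independent set of size $k$, the two bounds give $\Phi(U)\ge\Phi_0-0.45$, so $U$ is such a set. Checking $U$ therefore decides the instance, and $P=NP$.

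For a randomized scheme, the same bounds give $\E\,\Phi(U)\ge\Phi_0-0.45$. Then $U$ is an independent set of size $k$ with probability at least $0.55$, and $NP=RP$. \qed

\end{document}
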